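# A short proof of the asymptotic decomposition for the damped Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhao proved that, in dimensions at most four, a bounded global solution of the energy-subcritical damped focusing Klein–Gordon equation splits into finitely many diverging equilibria along a subsequence of any sequence of times tending to infinity. We give a short, self-contained proof that works in every dimension. Its dynamical part is one estimate on a time interval of length one, obtained from the energy identity and one integration by parts. The same estimate shows that every global solution is bounded, so the unbounded alternative in the Li–Zhao theorem never occurs.

## 1. Introduction

We consider real-valued solutions of
$$
u_{tt}+2\alpha u_t-\Delta u+u=f(u),\qquad f(u)=|u|^{p-1}u,\qquad x\in\mathbb R^d. \tag{1}
$$
Throughout the paper,
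$$
\alpha>0,\qquad d\ge1,\qquad 1<p<\infty,\qquad\text{and}\quad p<\tfrac{d+2}{d-2}\ \text{ if }d\ge3 .
$$
Put $q=p+1$. We write $\|\cdot\|_r$ for the $L^r$ norm, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H^1(\mathbb R^d)$. The energy is
$$
E(t)=\tfrac12\|u(t)\|^2+\tfrac12\|u_t(t)\|_2^2-\tfrac1q\|u(t)\|_q^q .
$$

A *solution* on $[0,T)$ is a function $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ that satisfies (1) in distributions and obeys the energy identity
$$
E(t)-E(s)=2\alpha\int_t^s\|u_t(\tau)\|_2^2\,d\tau,\qquad 0\le t\le s<T. \tag{2}
$$
For $d\le6$, the local theory [3, Theorem 2.3] assigns such a solution, on a maximal interval $[0,T)$, to every datum in $H^1\times L^2$. If $T<\infty$, its norm is unbounded as $t\to T$. These are the solutions considered in [12]. Our proofs use only the definition just given.

An *equilibrium* is a function $Q\in H^1$ with $-\Delta Q+Q=f(Q)$.

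**Theorem 1.** *Let $u$ be a maximal solution of (1). Then one of the following holds.*

*(i) $u$ blows up in finite time, that is, $T<\infty$.*

*(ii) $u$ is global and $(u,u_t)$ is unbounded in $H^1\times L^2$.*

*(iii) $u$ is global and $\|u_t(t)\|_2\to0$ as $t\to\infty$. Moreover, every sequence $t_n\to\infty$ has a subsequence for which there are an integer $J\ge0$, nonzero equilibria $Q^1,\dots,Q^J$ and points $x_n^j\in\mathbb R^d$ with*
$$
\Big\|u(t_n)-\sum_{j=1}^JQ^j(\cdot-x_n^j)\Big\|\to0,
\qquad |x_n^i-x_n^j|\to\infty\quad(i\ne j).
$$

For $1\le d\le4$ this is the main theorem of Li and Zhao [12, Theorem 1.1]. The arXiv statement prints the separation limit as $0$. This is a misprint for $\infty$, as Section 5 of that paper shows.

**Theorem 2.** *Alternative (ii) never occurs. Every global solution of (1) is bounded in $H^1\times L^2$ and satisfies (iii).*

### Previous results

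Feireisl [6] obtained the decomposition for a restricted range of $p$ by reducing it to Lions' concentration-compactness theory for the stationary equation.

Li and Zhao [12] reached all subcritical $p$ for $d\le4$. They use Strichartz estimates, a perturbation theorem, frequency localization, several stages of spatial localization, and Tao's concentration-compact attractor. The papers [6, 12] are still the references given for this result in recent work [8].

The simplest earlier proof that we know is the one written out by Côte, Martel and Yuan [5, §2.3] for $d=1$. They differentiate (1) in time and apply Duhamel's formula, using the exponential decay of the damped linear flow in $L^2\times H^{-1}$. This gives $(u_t,u_{tt})\to0$, and they then quote Lions' theorem. The argument needs multiplication by $|u|^{p-1}$ to be bounded from $L^2$ to $H^{-1}$. For $d\ge3$, an $H^1$ bound on $u$ gives this only when $p\le d/(d-2)$. So, as it stands, that argument does not cover the range of [12].

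Boundedness of global solutions was known for $d\le 2$ and for $p\le d/(d-2)$ by the method of Cazenave [4]; see [5, 6, 12, 14]. Burq, Raugel and Schlag [3] proved it for radial solutions, for all subcritical $p$ and $d\le6$. Without symmetry, Côte and Yuan [10, after Proposition 1.2] record the case $p>d/(d-2)$ as unknown; see also [9, §2.1].

### What is new

The new step is Lemma 3. We freeze the nonlinearity at a time $t$ and compare $u$ with the time-independent function $(1-\Delta)^{-1}f(u(t))$. By convexity and (2), their distance in the energy space can hardly decrease on $[t,t+1]$. One integration by parts shows that this distance is small on average. It is therefore small at time $t$.

This lemma replaces all the dynamical analysis in [12]. It also needs less than the one-dimensional argument in [5]: there is no differentiated equation, no linear propagator, no Duhamel formula and no decay estimate. All $d$, $p$ and $\alpha$ are treated at once. To our knowledge, Theorem 2 is also new for nonradial solutions with $p>d/(d-2)$.

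The reduction to a stationary problem is Feireisl's strategy. The stationary step, Lemma 4, is classical (Lions [13], Benci and Cerami [2]), and we prove it in full. Using the energy identity to obtain strong convergence is in the spirit of Ball's method [1]. Related estimates, which control a Klein–Gordon solution at one time by a space-time average, were obtained by Schlag [15] using concentration-compactness.

## 2. Standard facts

We write $(g,h)$ for $\int gh\,dx$ and for the pairing of $H^{-1}$ with $H^1$. The map $1-\Delta:H^1\to H^{-1}$ is an isometric isomorphism, and $((1-\Delta)g,h)=\langle g,h\rangle$. Put
$$
G(v)=(1-\Delta)v-f(v),
$$
so that the equilibria are the zeros of $G$.

Since $p$ is subcritical, $H^1\subset L^q$, and on a cube or a ball this embedding is compact (Rellich's theorem). The Gagliardo–Nirenberg inequality reads
$$
\|g\|_q\le C\|g\|_2^{\theta}\,\|g\|^{1-\theta},\qquad \theta=1-d\big(\tfrac12-\tfrac1q\big)\in(0,1). \tag{3}
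$$
The mean value theorem and Hölder's inequality give, on $\mathbb R^d$ or on any measurable subset,
$$
|(f(g)-f(k),h)|\le p\,\big(\|g\|_q+\|k\|_q\big)^{p-1}\,\|g-k\|_q\,\|h\|_q . \tag{4}
$$
In particular $f:H^1\to H^{-1}$ is Lipschitz on bounded sets. By (1), every solution therefore has $u_t\in C^1([0,T);H^{-1})$. Hence, for fixed $w\in H^1$, the function $(u_t,u-w)$ is $C^1$ in time, with derivative $\|u_t\|_2^2+(u_{tt},u-w)$.

For a global solution we put
$$
N(t)=\big(\|u(t)\|^2+\|u_t(t)\|_2^2\big)^{1/2},\qquad
\delta(t)=\Big(\int_t^{t+1}\|u_t(s)\|_2^2\,ds\Big)^{1/2}.
$$
The Cauchy–Schwarz inequality gives
$$
\|u(s)-u(t)\|_2\le\int_t^{t+1}\|u_t(\tau)\|_2\,d\tau\le\delta(t)\qquad\text{for }t\le s\le t+1. \tag{5}
$$

## 3. Proof of Theorem 1

**Lemma 3.** *Let $u$ be a global solution with $N\le M$ on $[t,t+1]$. Then*
$$
\|u_t(t)\|_2^2+\|G(u(t))\|_{H^{-1}}^2\le C\,\delta(t)^{\theta},
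$$
*where $C$ depends only on $M,\alpha,d,p$.*

*Proof.* Translate time so that $t=0$, and write $\delta=\delta(0)$. For $0\le s\le1$ set
$$
w=(1-\Delta)^{-1}f(u(0)),\qquad z(s)=u(s)-w,\qquad e(s)=\|z(s)\|^2+\|u_t(s)\|_2^2 .
$$
Then $\|z(s)\|\le C$. Since $(1-\Delta)z(0)=G(u(0))$, the quantity to be estimated is $e(0)$.

Expanding the square gives
$$
e(s)=2E(s)+\|w\|^2+2\int\Big(\tfrac1q|u(s)|^q-f(u(0))\,u(s)\Big)dx .
$$
The convex function $a\mapsto\frac1q|a|^q-f(b)a$ is smallest at $a=b$, so the last integral is smallest at $s=0$. By (2),
$$
e(0)\le e(s)+4\alpha\delta^2\qquad(0\le s\le1). \tag{6}
$$

Next, equation (1) says that $u_{tt}+2\alpha u_t+(1-\Delta)z=f(u)-f(u(0))$. Pairing it with $z$ gives
$$
e=2\|u_t\|_2^2-\frac{d}{ds}(u_t,z)-2\alpha(u_t,z)+\big(f(u)-f(u(0)),z\big).
$$
The last term is at most $C\delta^\theta$ by (4), (3) and (5). Multiply by $\varphi(s)=6s(1-s)$, which is nonnegative, has integral $1$ and vanishes at both endpoints. Integrating by parts, we get
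$$
\int_0^1\varphi\,e\,ds\le\int_0^1\Big(2\varphi\|u_t\|_2^2+(\varphi'-2\alpha\varphi)(u_t,z)\Big)ds+C\delta^\theta
\le C(\delta^2+\delta+\delta^\theta).
$$
Averaging (6) against $\varphi$ now gives $e(0)\le C(\delta^2+\delta+\delta^\theta)$. Since $\delta\le M$, this is at most $C\delta^\theta$. ∎

**Lemma 4** (classical). *Let $(v_n)$ be bounded in $H^1$, with $G(v_n)\to0$ in $H^{-1}$. Then, along a subsequence, there are $J\ge0$, nonzero equilibria $Q^1,\dots,Q^J$ and points $x_n^j$, with $|x_n^i-x_n^j|\to\infty$ for $i\neq j$, such that*
$$
r_n:=v_n-\sum_{j=1}^JQ^j(\cdot-x_n^j)\to0\quad\text{in }H^1 .
$$

*Proof.* Weak limits are taken in $H^1$. Recall that $g(\cdot+y_n)\rightharpoonup0$ whenever $g\in H^1$ and $|y_n|\to\infty$.

*Step 1: profiles are equilibria.* Suppose that $v_n(\cdot+y_n)\rightharpoonup Q\neq0$ along a subsequence. For $h\in C_c^\infty$, Rellich's theorem and (4) give
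$$
(G(Q),h)=\lim\big(G(v_n),h(\cdot-y_n)\big)=0 .
$$
So $Q$ is an equilibrium. Thus $\|Q\|^2=\|Q\|_q^q\le C\|Q\|^q$, and hence $\|Q\|\ge c$ for some $c=c(d,p)>0$.

*Step 2: take as many profiles as possible.* Call $J\geq 0$ *admissible* if, along some subsequence, there are points $x_n^1,\dots,x_n^J$ with
$$
|x_n^i-x_n^j|\to\infty\quad(i\ne j),\qquad v_n(\cdot+x_n^j)\rightharpoonup Q^j\ne0 .
$$
The value $J=0$ is admissible. For any such family, define $r_n$ as in the statement. Then
$$
r_n(\cdot+x_n^j)\rightharpoonup0\qquad(1\le j\le J). \tag{7}
$$
By (7) and the separation of the points, the pairwise inner products of $r_n,\ Q^1(\cdot-x_n^1),\dots,Q^J(\cdot-x_n^J)$ tend to zero. These functions sum to $v_n$, so
$$
\|v_n\|^2=\sum_{j=1}^J\|Q^j\|^2+\|r_n\|^2+o(1),\qquad \langle v_n,r_n\rangle=\|r_n\|^2+o(1). \tag{8}
$$
By Step 1, $J\le c^{-2}\sup_n\|v_n\|^2$. Fix the largest admissible $J$, with a corresponding subsequence and points.

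*Step 3: $r_n\to0$ in $L^q$.* Let $K=(0,1)^d$. Summing the Sobolev inequality over the cubes $y+K$, $y\in\mathbb Z^d$, gives
$$
\|r_n\|_q^q=\sum_{y}\|r_n\|_{L^q(y+K)}^q\le C\|r_n\|^2\,\sup_y\|r_n\|_{L^q(y+K)}^{q-2}.
$$
Suppose that $\|r_n\|_q\not\to0$. Then, along a further subsequence, there are points $y_n$ with
$$
\|r_n\|_{L^q(y_n+K)}\ge\varepsilon>0,\qquad r_n(\cdot+y_n)\rightharpoonup Q .
$$
By Rellich's theorem, $Q\ne0$. By (7) and Rellich's theorem, $\|r_n\|_{L^q(B(x_n^j,\rho))}\to0$ for every $j$ and every fixed $\rho$. This forces $|y_n-x_n^j|\to\infty$ for every $j$. Consequently $v_n(\cdot+y_n)\rightharpoonup Q$ as well, and $J+1$ is admissible. This contradicts the choice of $J$.

*Step 4: $r_n\to0$ in $H^1$.* By (8), Hölder's inequality and Step 3,
$$
\|r_n\|^2=(G(v_n),r_n)+(f(v_n),r_n)+o(1)\le\|v_n\|_q^p\,\|r_n\|_q+o(1)\to0 .\qquad∎
$$

**Proof of Theorem 1.** Suppose that neither (i) nor (ii) holds, so that $u$ is global and $N$ is bounded. Then $E$ is bounded. By (2), $\int_0^\infty\|u_t\|_2^2\,dt<\infty$, and so $\delta(t)\to0$. Lemma 3 gives
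$$
u_t(t)\to0\ \text{ in }L^2,\qquad G(u(t))\to0\ \text{ in }H^{-1}\qquad(t\to\infty).
$$
Given $t_n\to\infty$, apply Lemma 4 to $v_n=u(t_n)$. This proves (iii). ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. Step 1 is Levine's concavity argument [11], in the form used in [5, §2.2]. Step 2 adapts an idea that Fila [7] used for parabolic equations. It works here because Lemma 3 needs a bound on only one unit interval.

Let $u$ be a global solution.

*Step 1: $\liminf_{t\to\infty}N(t)<\infty$.* Put $\kappa=(p-1)/4$ and
$$
m(t)=\tfrac12\|u(t)\|_2^2+\alpha\int_0^t\|u\|_2^2\,ds,\qquad
D(t)=\|u_t(t)\|_2^2+2\alpha\int_0^t\|u_t\|_2^2\,ds .
$$
Then $m'=(u,u_t)+\alpha\|u\|_2^2$. By the Cauchy–Schwarz inequality,
$$
\big(m'-\alpha\|u(0)\|_2^2\big)^2=\Big((u,u_t)+2\alpha\int_0^t(u,u_t)\,ds\Big)^2\le2mD. \tag{9}
$$
Using (1), (2) and $q=2+4\kappa$, we find
$$
\begin{aligned}
m''&=\|u_t\|_2^2-\|u\|^2+\|u\|_q^q=2\|u_t\|_2^2+2\kappa N^2-qE(t)\\
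&\ge(2+\kappa)D+\kappa N^2-qE(0).
\end{aligned} \tag{10}
$$

Suppose that $N(t)\to\infty$. By (10), $m''\to\infty$, and hence $m'\to\infty$ and $m\to\infty$. For large $t$, (9) and (10) then give
$$
mm''\ge(2+\kappa)mD\ge\big(1+\tfrac\kappa2\big)\big(m'-\alpha\|u(0)\|_2^2\big)^2\ge\big(1+\tfrac\kappa4\big)(m')^2 .
$$
This says that $m^{-\kappa/4}$ is concave for large $t$. But a positive concave function on a half-line cannot tend to $0$. This proves Step 1.

It follows that $E$ is bounded below along a sequence of times tending to infinity. By (2), $\int_0^\infty\|u_t\|_2^2\,dt<\infty$, and so $\delta(t)\to0$.

*Step 2: $N$ is bounded.* Suppose not. Choose $R>\liminf_{t\to\infty} N(t)$ so large that
$$
\big(\tfrac12-\tfrac1q\big)R^2>E(0).
$$
Since $N$ is continuous, there are times $t_n\to\infty$ with $N(t_n)=R$.

We claim that $N\le R+1$ on $[t_n,t_n+1]$ for all large $n$. Otherwise, along a subsequence, there are $s_n\in[t_n,t_n+1]$ with $N(s_n)=R+1$. By (3) and (5),
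$$
\|u(s_n)-u(t_n)\|_q\le C\delta(t_n)^\theta(2R+1)^{1-\theta}\to0 .
$$
Therefore $E(s_n)-E(t_n)\to\frac12\big((R+1)^2-R^2\big)>0$. This contradicts (2) and proves the claim.

Lemma 3 now applies with $M=R+1$. It gives $\|u_t(t_n)\|_2\to0$ and
$$
\|u(t_n)\|^2-\|u(t_n)\|_q^q=\big(G(u(t_n)),u(t_n)\big)\to0 .
$$
Thus $\|u(t_n)\|^2$ and $\|u(t_n)\|_q^q$ both tend to $R^2$, and
$$
E(t_n)\to\big(\tfrac12-\tfrac1q\big)R^2>E(0).
$$
This again contradicts (2). Hence $N$ is bounded, and (iii) follows from Theorem 1. ∎

## References

[1] J. M. Ball, *Global attractors for damped semilinear wave equations*, Discrete Contin. Dyn. Syst. 10 (2004), 31–52.

[2] V. Benci and G. Cerami, *Positive solutions of some nonlinear elliptic problems in exterior domains*, Arch. Rational Mech. Anal. 99 (1987), 283–300.

[3] N. Burq, G. Raugel and W. Schlag, *Long time dynamics for damped Klein–Gordon equations*, Ann. Sci. Éc. Norm. Supér. 50 (2017), 1447–1498; arXiv:1505.05981.

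[4] T. Cazenave, *Uniform estimates for solutions of nonlinear Klein–Gordon equations*, J. Funct. Anal. 60 (1985), 36–55.

[5] R. Côte, Y. Martel and X. Yuan, *Long-time asymptotics of the one-dimensional damped nonlinear Klein–Gordon equation*, Arch. Ration. Mech. Anal. 239 (2021), 1837–1874; arXiv:2002.01826.

[6] E. Feireisl, *Finite energy travelling waves for nonlinear damped wave equations*, Quart. Appl. Math. 56 (1998), 55–70.

[7] M. Fila, *Boundedness of global solutions of nonlinear diffusion equations*, J. Differential Equations 98 (1992), 226–240.

[8] K. Ishizuka, *Nonexistence of (1,6)-sign soliton solutions for the damped nonlinear Klein–Gordon equation in 2D*, arXiv:2611.26635.

[9] K. Ishizuka and K. Nakanishi, *Global dynamics around 2-solitons for the nonlinear damped Klein–Gordon equations*, arXiv:2109.03737.

[10] R. Côte and X. Yuan, *Asymptotics of solutions with a compactness property for the nonlinear damped Klein–Gordon equation*, arXiv:2102.11178.

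[11] H. A. Levine, *Some additional remarks on the nonexistence of global solutions to nonlinear wave equations*, SIAM J. Math. Anal. 5 (1974), 138–146.

[12] Z. Li and L. Zhao, *Asymptotic decomposition for nonlinear damped Klein–Gordon equations*, J. Math. Study 53 (2020), 329–352; arXiv:1511.00437.

[13] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145 and 223–283.

[14] T. Perrin, *Uniform estimates for solutions of nonlinear focusing damped wave equations*, arXiv:2403.06541.

[15] W. Schlag, *Observation inequalities for Klein–Gordon equations*, RIMS Kôkyûroku 2093.
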